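\documentclass[11pt,a4paper]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.41cm]{geometry}
\usepackage[all,cmtip]{xy}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{assu}[theo]{Assumption}
\newtheorem{ex}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\renewcommand{\emptyset}{\varnothing}
\def\Hom{\mathrm{Hom}}
\def\id{\mathrm{id}}
\def\cl{\mathrm{cl}}
\def\op{\mathrm{op}}
\def\rc{\mathrm{rc}}
\def\Loc{\mathbf{Loc}}
\def\COpen{\mathbf{COpen}}
\def\RC{\mathbf{RC}}
\def\Alg{\mathbf{Alg}}
\def\CC{\mathbf{C}}
\def\DD{\mathbf{D}}
\def\EE{\mathbf{E}}
\def\TT{\mathbf{T}}
\def\AQFT{\mathbf{AQFT}}
\def\Pr{\mathbf{Pr}}
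\def\Fun{\mathbf{Fun}}
\def\AAA{\mathfrak{A}}
\def\BBB{\mathfrak{B}}
\def\U{\mathcal{U}}
\def\V{\mathcal{V}}
\def\HK{\mathsf{HK}}
\def\calHK{\mathcal{HK}}
\def\sk{\vspace{2mm}}

\title{Haag-Kastler stacks via sieves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Benini, Grant-Stuart and Schenkel proved that the relatively compact
Haag-Kastler-style algebraic quantum field theories (AQFTs) satisfying descent form a stack
over the globally hyperbolic Lorentzian manifolds, with or without the time-slice axiom.
This paper gives a short proof of their theorem which covers both cases at once.
It rests on the fact that an AQFT on a sieve of regions can be extended by the terminal algebra.
It uses no operads, no formula for a left adjoint and no model for the localization at Cauchy
morphisms. The same method shows that: 1.)~The Haag-Kastler stacks are stackifications.
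2.)~In dimension at least two, relative compactness can be dropped.
3.)~All of this remains true for $C^\ast$-algebras.
\end{abstract}

\tableofcontents

\section{\label{sec:intro}Introduction and summary}
An algebraic quantum field theory (AQFT) in the style of Haag and Kastler \cite{HaagKastler}
assigns algebras to the regions of one spacetime, while a locally covariant AQFT \cite{BFV}
assigns algebras to all objects of the category $\Loc$ of globally hyperbolic spacetimes.
Benini, Grant-Stuart and Schenkel \cite{BGS} connected these pictures by letting the category
$\HK(M)$ of Haag-Kastler-style AQFTs vary with $M\in\Loc$. The resulting $2$-functor is not a stack,
so they pass to the full subcategories $\calHK(M)\subseteq\HK(M)$ of those theories
which are freely generated by their restrictions to any given cover of $M$.
Their main theorem says that, for theories on relatively compact regions, this produces a stack
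$\calHK^{\rc}$ and, in the presence of the time-slice axiom, a stack $\calHK^{\rc,W}$
\cite[Theorems 4.28 and 4.37]{BGS}. It is deduced from a criterion for abstract net domains
\cite[Theorems 4.26 and 4.35]{BGS}.
\sk

The proof in \cite{BGS}, which is the only one we know of, studies the left adjoint of restriction
to a cover. It presents the cover as an orthogonal category by generators and relations,
writes the left adjoint as an operadic left Kan extension \cite{BSW}, and compares
the comma categories of monoidal envelopes which index the relevant colimits.
Local presentability comes from computing a bilimit over all covers. The time-slice axiom
further requires a calculus of fractions and an analysis of Cauchy developments in convex normal neighborhoods.
\sk

The aim of this paper is to prove all four of these theorems, under the same hypotheses,
without these tools. We use the \textit{right} adjoint of restriction, which can be written down in one line.
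The regions subordinate to a cover form a sieve, and a theory on a sieve extends to all regions
by assigning the terminal algebra to the remaining ones. Testing against such extensions shows that
being generated by a sieve is a local property of a theory (Lemma \ref{lem:locality}).
Both the abstract criterion (Theorem \ref{theo:general}) and its verification for relatively compact
regions (Theorem \ref{theo:RC}) are direct applications of this lemma.
The time-slice axiom is kept as a property throughout. It costs only one separation statement
for Cauchy developments, which we prove by connectedness arguments.
Since no left adjoint is ever computed, we also obtain answers to three questions left open in
\cite[Remarks 4.6, 4.29 and 4.30]{BGS}, see Subsection \ref{subsec:consequences}.
These are not needed for the main theorem.
\sk

Several of our ingredients have earlier sources. The definitions are those of \cite{BGS},
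and a closely related gluing construction for AQFTs is due to Anastopoulos and Benini \cite{AB}.
From \cite{BGS} we also take the ideas of intersecting two covers and of completing a cover of a region
by sets which avoid a given smaller region. The geometric facts in our appendix correspond to
\cite[Propositions D.1 and D.2]{BGS}, and our use of causal complements adapts
\cite[Lemmas D.6 and D.7]{BGS}. Extension by a terminal object along a sieve is a classical device,
see e.g.\ \cite{Groth}, and right adjoints to restriction functors between operad algebras
are studied in general by Drummond-Cole and Hackney \cite{DH}. Lemma \ref{lem:locality} is modeled on
the construction of the finest topology for which given presheaves are sheaves
\cite[Expos\'e II, \S 2]{SGA4}. Gluing theorems for locally constant and constructible factorization
algebras can be found in \cite{Matsuoka,KSW}. No result of \cite{BGS} is used in our proofs.
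\sk

The paper is organized as follows. Section \ref{sec:prelim} fixes the definitions and lists
the standard facts which we quote. Section \ref{sec:sieves} proves three lemmas about AQFTs on sieves.
Section \ref{sec:stacks} applies them to prove the stack theorems and then draws the further consequences.
Appendix \ref{app:geometry} contains the Lorentzian geometry for the time-slice axiom.

\section{\label{sec:prelim}Preliminaries}
This section sets up a framework in which theories with and without the time-slice axiom can be treated together.

\subsection{Locally presentable categories}
We use the following general facts.
\begin{itemize}
\item[(P1)] If $\EE$ is locally presentable, then so are $\Fun(\CC,\EE)$, for $\CC$ small, and
all full subcategories of $\EE$ which are closed under limits and filtered colimits
\cite[Corollary 1.54 and Theorem 2.48]{AR}.

\item[(P2)] A functor between locally presentable categories has a left adjoint if it preserves
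limits and filtered colimits \cite[Theorem 1.66]{AR}. It has a right adjoint if it preserves colimits,
by the special adjoint functor theorem.

\item[(P3)] Given a set of natural transformations between colimit-preserving endofunctors of
a locally presentable category, the objects at which all of them are invertible span a locally presentable
full subcategory which is closed under colimits. (Closure under colimits is clear and accessibility is
a case of the limit theorem \cite[Theorem 5.1.6]{MP}.)

\item[(P4)] The $2$-category $\Pr^R$ of locally presentable categories, right adjoint functors and natural
transformations has all small bilimits, and they are computed as for ordinary categories \cite{Bird}.
\end{itemize}

\subsection{Orthogonal categories and AQFTs}
As in \cite[Section 4]{BGS}, we fix a locally presentable closed symmetric monoidal category $\TT$.
The category $\Alg$ of unital associative algebras in $\TT$ is locally presentable
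\cite[Theorem 5.5.9]{Borceux}, with limits and filtered colimits computed in $\TT$.
In particular it has a terminal object $\mathbf{1}$. For vector spaces this is the zero algebra.

\begin{defi}\label{def:AQFT}
A \textit{marked orthogonal category} is a small category $\CC$ with a set of \textit{marked} morphisms and
a symmetric, composition-stable set of \textit{orthogonal} pairs of morphisms with common target.
Functors are required to preserve both structures, and full subcategories carry the induced ones.
An \textit{AQFT}, or \textit{theory}, on $\CC$ is a functor $\AAA:\CC\to\Alg$ which sends marked morphisms
to isomorphisms and satisfies
\begin{flalign}
\mu\circ\big(\AAA(g_1)\otimes\AAA(g_2)\big)\,=\,\mu^{\op}\circ\big(\AAA(g_1)\otimes\AAA(g_2)\big)
\end{flalign}
for all orthogonal pairs $(g_1,g_2)$, where $\mu$ is the multiplication of the algebra at the common target.
Theories span a full subcategory $\AQFT(\CC)\subseteq\Fun(\CC,\Alg)$.
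\end{defi}

Both axioms are stable under object-wise limits and filtered colimits, the latter because $\otimes$
preserves colimits in each variable. By (P1) and (P2), $\AQFT(\CC)$ is therefore locally presentable, and the pullback
$F^\ast:\AQFT(\DD)\to\AQFT(\CC)$ along any $F:\CC\to\DD$ has a left adjoint $F_!$.

\begin{defi}\label{def:sieve}
A \textit{sieve} in a marked orthogonal category $\CC$ is a full subcategory $S$ which contains
the source of every morphism with target in $S$, and the target of every marked morphism with source in $S$.
\end{defi}

Unions and intersections of sieves are sieves, and a sieve in a sieve of $\CC$ is a sieve in $\CC$.

\subsection{Net domains and stacks}
The objects of $\Loc$ are the oriented and time-oriented globally hyperbolic Lorentzian manifolds
of a fixed dimension $m\geq 1$. Its morphisms are the isometric embeddings which preserve both orientations
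and have causally convex open image. A \textit{region} of $M\in\Loc$ is a non-empty causally convex open subset.
It is again an object of $\Loc$. The \textit{Cauchy development} $D_M(A)$ of $A\subseteq M$ consists of the
points $p$ such that every inextendible causal curve through $p$ meets $A$. Clearly $D_M(D_M(A))=D_M(A)$.
We work in either one of two settings:
\begin{flalign}
\widehat{A}\,:=\,A\quad\text{(\textit{plain setting})}\quad,\qquad
\widehat{A}\,:=\,D_M(A)\quad\text{(\textit{time-slice setting})}\quad.
\end{flalign}
A region $U\subseteq M$ is \textit{admissible} if $\widehat{U}=U$, and a \textit{cover} is always a cover
by admissible regions. These are the causally convex open covers of \cite{BGS} in the plain setting,
and the $D$-stable ones in the time-slice setting.
\sk

The inextendible causal curves of a region $U$ are the non-empty intersections with $U$ of those of $M$.
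Hence $D_U(A)=D_M(A)\cap U$ for all $A\subseteq U$. It follows that a cover of $M$ restricts to a cover of any region,
after discarding empty intersections. It also follows that, if $U$ is admissible, a region of $U$ is admissible in $U$
if and only if it is admissible in $M$.

\begin{defi}\label{def:domain}
A \textit{net domain} is a functor $\CC$ from $\Loc$ to marked orthogonal categories such that,
for all admissible regions $U,U'\subseteq M$, the functor $\CC(U)\to\CC(M)$ is the inclusion of a sieve and
$\CC(U)\cap\CC(U')=\CC(U\cap U')$. Here $\CC(\emptyset):=\emptyset$.
\end{defi}

The net domains and localized net domains of \cite[Definitions 4.7 and 4.13]{BGS} are net domains in this sense,
in the plain and in the time-slice setting respectively, with no morphisms marked. Indeed, condition (3) of those
definitions gives the sieve property for $V_1=M$ and the intersection property for $U_1=U_2$.

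\begin{ex}\label{ex:RC}
Let $\COpen(M)$ be the poset of regions of $M$ and $\RC(M)$ the subposet of relatively compact regions.
Two inclusions $V_1\subseteq V\supseteq V_2$ are orthogonal if $V_1$ and $V_2$ are causally disjoint in $V$.
In the plain setting nothing is marked. In the time-slice setting we mark $V_1\subseteq V_2$ if $V_1$ contains
a Cauchy surface of $V_2$, which implies $V_2\subseteq D_M(V_1)$. The axioms of Definition \ref{def:AQFT}
are then Einstein causality and the time-slice axiom. Taking images makes $\COpen$ and $\RC$ functorial on $\Loc$.
\end{ex}

Given a pseudo-functor $X:\Loc^\op\to\Pr^R$ and a cover $\U=\{U_i\}$ of $M$, the \textit{descent category}
$X(\U)$ is the bilimit of the values of $X$ on the $U_i$ and their non-empty double and triple intersections.
By (P4), its objects are families $x_i\in X(U_i)$ with isomorphisms $\varphi_{ik}:x_k\to x_i$ over $U_i\cap U_k$
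which satisfy $\varphi_{ik}\,\varphi_{kl}=\varphi_{il}$ over triple intersections. Its morphisms are the
families of morphisms compatible with the $\varphi_{ik}$. One calls $X$ a \textit{stack} if the canonical
functor $X(M)\to X(\U)$ is an equivalence for all $M$ and $\U$.

\section{\label{sec:sieves}AQFTs on sieves}
In this section $\CC$ is any marked orthogonal category. For a sieve $S$ we write $\AAA\vert_S$ for the restriction
of a theory, and we abbreviate $\Hom_S(\AAA,\BBB):=\Hom(\AAA\vert_S,\BBB\vert_S)$.

\begin{lem}\label{lem:extension}
Let $j:S\to\CC$ be the inclusion of a sieve. Every theory $\BBB$ on $S$ extends to a theory $\BBB^+$ on $\CC$
with value $\mathbf{1}$ outside $S$, and restriction is a bijection
\begin{flalign}\label{eqn:extension}
\Hom_{\CC}(\AAA,\BBB^+)~\stackrel{\cong}{\longrightarrow}~\Hom_S(\AAA,\BBB)
\end{flalign}
for all $\AAA\in\AQFT(\CC)$. In particular, $j^\ast$ preserves colimits.
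Moreover, the unit $\eta:\id\Rightarrow j^\ast j_!$ is invertible.
\end{lem}
\begin{proof}
A morphism with target in $S$ lies in $S$, and we send it to its image under $\BBB$. Any other morphism is sent to
the unique map to $\mathbf{1}$. Functoriality, the commutativity axiom and naturality are equations between maps
into the algebra at some object of $\CC$. They are equations on $S$ if this object is in $S$, and they hold
automatically otherwise. A marked morphism has both ends in $S$ or both ends outside $S$, so it is inverted.
Thus $\BBB^+$ is a theory and \eqref{eqn:extension} is bijective, i.e.\ $(-)^+$ is right adjoint to $j^\ast$.
Finally, for theories $\BBB_0$ and $\BBB$ on $S$, the bijection
\begin{flalign}
\Hom(j^\ast j_!\BBB_0,\BBB)\,\cong\,\Hom(j_!\BBB_0,\BBB^+)\,\cong\,\Hom(\BBB_0,\BBB)
\end{flalign}
is precomposition with $\eta_{\BBB_0}$, so $\eta_{\BBB_0}$ is invertible by the Yoneda lemma.
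\end{proof}

\begin{lem}\label{lem:gluing}
If $\CC=\bigcup_i T_i$ is a union of sieves, then restriction is an equivalence from $\AQFT(\CC)$ to the category
of families $\AAA_i\in\AQFT(T_i)$ with a cocycle of isomorphisms $\varphi_{ik}:\AAA_k\Rightarrow\AAA_i$ on the $T_i\cap T_k$.
\end{lem}
\begin{proof}
Each morphism, composable pair and orthogonal pair of $\CC$ lies in some $T_i$, namely in any one containing its final target.
So naturality, functoriality and the two axioms can be checked on the $T_i$. This gives full faithfulness.
Given $(\AAA_i,\varphi_{ik})$, choose for each object $V$ an index $i(V)$ with $V\in T_{i(V)}$.
Set $\AAA(V):=\AAA_{i(V)}(V)$ and, for $V\in T_i$, set $\psi_{i,V}:=(\varphi_{i\,i(V)})_V$.
For $g:V\to V'$ in $T_i$ define $\AAA(g):=\psi_{i,V'}^{-1}\,\AAA_i(g)\,\psi_{i,V}$.
This is independent of $i$ because $\psi_i=\varphi_{ik}\,\psi_k$ and $\varphi_{ik}$ is natural.
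Then $\AAA$ is a theory and the $\psi_i$ identify its restrictions with the given family.
\end{proof}

\begin{defi}\label{def:determine}
A sieve $S$ \textit{determines} $\AAA\in\AQFT(\CC)$ if the restriction map
$\Hom_{\CC}(\AAA,\BBB)\to\Hom_S(\AAA,\BBB)$ is bijective for all $\BBB\in\AQFT(\CC)$.
\end{defi}

Under the adjunction $j_!\dashv j^\ast$, this map is precomposition with the counit.
Using the Yoneda lemma and the invertibility of the unit, we obtain
\begin{flalign}\label{eqn:determine}
S\text{ determines }\AAA~~\Longleftrightarrow~~
\epsilon_\AAA:j_!j^\ast\AAA\Rightarrow\AAA\text{ is invertible}~~\Longleftrightarrow~~
\AAA\cong j_!\BBB\text{ for some }\BBB\quad.
\end{flalign}
The next lemma is the heart of the proof.

\begin{lem}\label{lem:locality}
Let $\AAA\in\AQFT(\CC)$ and let $S$ be a sieve.
\begin{itemize}
\item[(a)] If $S$ determines $\AAA$, then $S\cap T$ determines $\AAA\vert_T$, for every sieve $T$.
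\item[(b)] Let $T_i$ be sieves whose union $T$ determines $\AAA$. If $S\cap T_i$ determines $\AAA\vert_{T_i}$
for all $i$, then $S$ determines $\AAA$.
\end{itemize}
\end{lem}
\begin{proof}
For $\BBB\in\AQFT(\CC)$, consider the commutative square of restriction maps
\begin{flalign}
\begin{gathered}
\xymatrix{
\Hom_{\CC}(\AAA,\BBB)\ar[r]\ar[d]~&~\Hom_S(\AAA,\BBB)\ar[d]\\
\Hom_T(\AAA,\BBB)\ar[r]~&~\Hom_{S\cap T}(\AAA,\BBB)
}
\end{gathered}\quad.
\end{flalign}

(a) Given any theory on $T$, let $\BBB$ be its extension by $\mathbf{1}$. Then $\BBB\vert_S$ is the extension by $\mathbf{1}$
of $\BBB\vert_{S\cap T}$, so both vertical maps are bijective by \eqref{eqn:extension}.
The top map is bijective by hypothesis, hence so is the bottom map.
\sk

(b) Let $\BBB$ be arbitrary. The left map is bijective by hypothesis, and the right map is bijective by (a) with the
roles of $S$ and $T$ exchanged. A morphism on $S\cap T$ extends uniquely from each $S\cap T_i$ to $T_i$.
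Two of these extensions agree on $S\cap T_i\cap T_k$, hence on $T_i\cap T_k$ by (a) applied to $\AAA\vert_{T_i}$.
They therefore glue to a unique extension to $T$. So the bottom map is bijective, hence so is the top map.
\end{proof}

\section{\label{sec:stacks}Haag-Kastler stacks}
We first recall the improved pseudo-functor of \cite{BGS} and check that it is well defined. We then prove that it is a stack.

\subsection{Preparations}
A net domain $\CC$ defines a $2$-functor $\HK_\CC:\Loc^\op\to\Pr^R$ by $\HK_\CC(M):=\AQFT(\CC(M))$ and
$\HK_\CC(f):=f^\ast$, the pullback along $\CC(f)$. A cover $\U=\{U_i\}$ of $M$ defines the sieve
\begin{flalign}
j_\U\,:\,S_\U\,:=\,\bigcup_i\CC(U_i)~\longrightarrow~\CC(M)\quad.
\end{flalign}
Lemma \ref{lem:gluing} and the intersection property in Definition \ref{def:domain} give an equivalence
\begin{flalign}\label{eqn:descent}
\HK_\CC(\U)\,\simeq\,\AQFT(S_\U)\quad,
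\end{flalign}
under which the canonical functor $\HK_\CC(M)\to\HK_\CC(\U)$ is $j_\U^\ast$.

\begin{defi}\label{def:local}
A theory $\AAA\in\HK_\CC(M)$ is \textit{local} if $S_\U$ determines $\AAA$ for every cover $\U$ of $M$.
The local theories span a full subcategory $\calHK_\CC(M)\subseteq\HK_\CC(M)$.
\end{defi}

By \eqref{eqn:determine} and \eqref{eqn:descent}, this is the counit condition of \cite[Definitions 4.18 and 4.31]{BGS}.

\begin{propo}\label{prop:welldefined}
The category $\calHK_\CC(M)$ is locally presentable and closed under colimits in $\HK_\CC(M)$.
For every $\Loc$-morphism $f:M\to N$, the functor $f_!$ preserves local theories.
\end{propo}
\begin{proof}
The functors $j_{\U\,!}\,j_\U^\ast$ preserve colimits by Lemma \ref{lem:extension}, so the first claim is (P3).
Let $\V$ be a cover of $N$ and $\U$ the cover of $M$ by its non-empty preimages. Then $\CC(f)$ restricts to a functor
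$g:S_\U\to S_\V$, and $j_\U^\ast f^\ast=g^\ast j_\V^\ast$ implies $f_!\,j_{\U\,!}\cong j_{\V\,!}\,g_!$.
Now apply the last condition in \eqref{eqn:determine}.
\end{proof}

By (P2), the restricted functors $f_!:\calHK_\CC(M)\to\calHK_\CC(N)$ have right adjoints. These form the
\textit{improved pseudo-functor} $\calHK_\CC:\Loc^\op\to\Pr^R$ of \cite[Definitions 4.23 and 4.32]{BGS}.
Whenever $f^\ast$ preserves local theories, its restriction is such a right adjoint, with the same unit and counit.
We then choose $\calHK_\CC(f)=f^\ast$, and the coherence isomorphisms among these functors are identities.

\subsection{The case of general net domains}
\begin{assu}\label{assu:restriction}
For every admissible region $U\subseteq M$, the restriction to $\CC(U)$ of a local theory on $M$ is local.
\end{assu}

This is \cite[Assumptions 4.24 and 4.33]{BGS}, since a $\Loc$-morphism is an isomorphism followed by the inclusion of its image.

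\begin{theo}\label{theo:general}
If a net domain $\CC$ satisfies Assumption \ref{assu:restriction}, then $\calHK_\CC:\Loc^\op\to\Pr^R$ is a stack.
\end{theo}
\begin{proof}
Let $\U=\{U_i\}$ be a cover of $M$. The descent diagram involves only inclusions of admissible regions,
on which $\calHK_\CC$ acts by restriction. By \eqref{eqn:descent}, $\calHK_\CC(\U)$ is thus equivalent to the
category of theories $\BBB$ on $S_\U$ which are local on every $U_i$, and the canonical functor is $j_\U^\ast$.
This functor is fully faithful on local theories by Definition \ref{def:determine}.
\sk

Given such a $\BBB$, set $\AAA:=j_{\U\,!}\BBB$. Then $\AAA\vert_{S_\U}\cong\BBB$ by Lemma \ref{lem:extension},
and it remains to show that $\AAA$ is local. Let $\V$ be any cover of $M$. The sieve $S_\V\cap\CC(U_i)$ is the one
defined by the restriction of $\V$ to $U_i$, so it determines the local theory $\AAA\vert_{\CC(U_i)}$.
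The union $S_\U$ of the $\CC(U_i)$ determines $\AAA$ by \eqref{eqn:determine}.
Hence $S_\V$ determines $\AAA$ by Lemma \ref{lem:locality} (b).
\end{proof}

\subsection{The case of relatively compact regions}
The only geometric input is the following separation property.

\begin{lem}\label{lem:separation}
Let $U\subseteq M$ be an admissible region and $V\in\RC(U)$. Then every $p\in M\setminus U$ lies in an admissible
region $O_p\subseteq M$ which is disjoint from $\widehat{V}$.
\end{lem}
\begin{proof}
In the plain setting, $M\setminus\cl(V)$ is an open neighborhood of $p$, so it contains a region around $p$
by strong causality. The time-slice setting is treated in Appendix \ref{app:geometry}.
\end{proof}

\begin{theo}\label{theo:RC}
In both settings, $\RC$ is a net domain which satisfies Assumption \ref{assu:restriction}. Hence $\calHK_{\RC}$ is a stack.
That is, $\calHK^{\rc}$ is a stack for causally convex open covers and $\calHK^{\rc,W}$ is a stack
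for $D$-stable causally convex open covers.
\end{theo}
\begin{proof}
Let $U\subseteq M$ be admissible. Then $\RC(U)$ consists of the $V\in\RC(M)$ with $\cl(V)\subseteq U$,
which gives the intersection property. It carries the induced structure, because orthogonality and marking
are defined within the target region. For $V\in\RC(U)$, set
\begin{flalign}
T_V\,:=\,\big\{V'\in\RC(M)\,:\,V'\subseteq\widehat{V}\big\}\quad.
\end{flalign}
This is a sieve in $\RC(M)$, since for a marked inclusion $V_1\subseteq V_2$ with $V_1\subseteq D_M(V)$ one has
$V_2\subseteq D_M(V_1)\subseteq D_M(V)$. Lemma \ref{lem:separation} implies $\cl(\widehat{V})\subseteq U$, so
$V\in T_V\subseteq\RC(U)$. Thus $\RC(U)=\bigcup_V T_V$ is a sieve and $\RC$ is a net domain.
\sk

Now let $\AAA$ be local on $M$ and let $\U$ be a cover of $U$. For $V\in\RC(U)$, add to $\U$ the regions $O_p$
of Lemma \ref{lem:separation}. This gives a cover $\V$ of $M$ with $S_\V\cap T_V=S_\U\cap T_V$,
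because regions are non-empty and the $O_p$ miss $\widehat{V}$. By Lemma \ref{lem:locality} (a), $S_\U\cap T_V$ determines
$\AAA\vert_{T_V}$. Since the $T_V$ exhaust $\RC(U)$, Lemma \ref{lem:locality} (b) shows that $S_\U$ determines
$\AAA\vert_{\RC(U)}$. So Assumption \ref{assu:restriction} holds and Theorem \ref{theo:general} applies.
\end{proof}

\begin{rem}
In the time-slice setting, $\HK_{\RC}$ is the $2$-functor $\HK^{\rc,W}$ as it is defined in \cite[Section 3]{BGS}.
Section 4 of that paper replaces it by theories on the localizations of the $\RC(M)$, which form an equivalent
$2$-functor by the universal property of localization. This does not affect $\calHK^{\rc,W}$, whose definition
involves only the canonical functors to descent categories and the formation of adjoints.
\end{rem}

\subsection{\label{subsec:consequences}Further consequences}
The main theorem is now proven, up to the appendix. We add three by-products.
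The inclusions $\calHK_\CC(M)\subseteq\HK_\CC(M)$ preserve colimits and commute with the functors $f_!$,
so their right adjoints form a pseudo-natural transformation $\pi:\HK_\CC\Rightarrow\calHK_\CC$.

\begin{cor}\label{cor:stackification}
For every stack $X:\Loc^\op\to\Pr^R$, precomposition with $\pi$ is an equivalence
$\Hom(\calHK_\CC,X)\to\Hom(\HK_\CC,X)$ between the categories of pseudo-natural transformations.
Hence, whenever $\calHK_\CC$ is a stack, it is the stackification of $\HK_\CC$ in $\Pr^R$.
\end{cor}
\begin{proof}
After passing to left adjoints, precomposition with $\pi$ becomes postcomposition with the full,
colimit-closed inclusions $\calHK_\CC(M)\subseteq\HK_\CC(M)$. So it suffices to show that, for every
$\phi:\HK_\CC\Rightarrow X$, the left adjoint of $\phi_M$ takes values in local theories.
For a cover $\U$ of $M$, the component $\phi_M$ factors up to isomorphism as
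$\HK_\CC(M)\to\HK_\CC(\U)\to X(\U)\simeq X(M)$ in $\Pr^R$. Its left adjoint therefore factors through $j_{\U\,!}$,
and \eqref{eqn:determine} applies.
\end{proof}

Next we consider $\COpen$. It is a net domain in both settings, since $\COpen(U)$ consists of all regions contained in $U$
and $D_M(V)\subseteq D_M(U)$ for $V\subseteq U$.

\begin{cor}\label{cor:COpen}
Let $m\geq 2$. In both settings there is an equivalence of pseudo-functors $\calHK_{\COpen}\simeq\calHK_{\RC}$.
In particular, $\calHK_{\COpen}$ is a stack.
\end{cor}
\begin{proof}
Let $\CC$ be $\RC$ or $\COpen$. Let $\V$ range over the covers of $M$ by relatively compact admissible regions, and let $R_\V$
consist of all regions contained in a member of $\V$. Then $R_\V$ and $B:=\bigcup_\V R_\V$ are sieves in $\CC(M)$
which do not depend on the choice of $\CC$. We have $S_\V\subseteq R_\V$. Conversely, every $S_\U$ contains some $R_\V$,
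because points have arbitrarily small admissible neighborhoods, by strong causality or by Lemma \ref{lem:small}.
By Lemma \ref{lem:locality} (b), a sieve containing a determining sieve is determining.
So a theory is local if and only if all $R_\V$ determine it. By Lemma \ref{lem:locality} again, this holds if and only if
$B$ determines it and all $R_\V$ determine its restriction to $B$.
\sk

The left adjoints of restriction to $B$ thus identify $\calHK_{\RC}(M)$ and $\calHK_{\COpen}(M)$ with the same full
subcategory of $\AQFT(B)$. Since left adjoints compose, the inclusion $i_M:\RC(M)\to\COpen(M)$ induces an equivalence
$i_{M\,!}:\calHK_{\RC}(M)\to\calHK_{\COpen}(M)$. As $i_M$ is natural in $M$, these equivalences are pseudo-natural with
respect to the functors $f_!$. Passing to right adjoints proves the claim.
\end{proof}

\begin{rem}
We have used only three properties of $\Alg$: it is locally presentable, the commutativity axiom is stable under limits and
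filtered colimits, and that axiom holds automatically in the terminal algebra. Unital $C^\ast$-algebras, including the zero algebra,
have these properties. The first is proven in \cite{PR}. The second, noted in \cite[Remark 4.6]{BGS}, holds because limit projections
are jointly injective and the images in a filtered colimit have dense union. The third is clear.
All of the above results therefore hold for $C^\ast$-algebraic AQFTs, with the same proofs.
\end{rem}

\appendix

\section{\label{app:geometry}Technical details for Lemma \ref{lem:separation}}
We work in the time-slice setting and use the following standard facts about a globally hyperbolic spacetime $M$,
see \cite{Minguzzi} or \cite[Chapter 14]{ONeill}. There are no closed causal curves.
The sets $I^\pm(q)$ are open, and $J^\pm(A)$ is open if $A$ is. For compact $K$, the sets $J^\pm(K)$ are closed and neither
contains an inextendible causal curve. (Otherwise one end of the curve would be imprisoned in a compact set $J^\pm(K)\cap J^\mp(q)$.)
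\sk

Write $J(A):=J^+(A)\cup J^-(A)$ and $A':=M\setminus J(A)$. The set $A'$ is causally convex by transitivity of the causal relation,
and it is open if $A$ is compact. No causal curve meets both $A$ and $A'$, and each point of $J(A)$ lies on an inextendible
causal curve which meets $A$. Using the latter for $A$ and for $A'$ gives
\begin{flalign}\label{eqn:complement}
D_M(A')\,=\,A'\quad,\qquad J(A')\cap D_M(A)\,=\,\emptyset\quad.
\end{flalign}

\begin{lem}\label{lem:connected}
Let $K\subseteq M$ be compact. An inextendible causal curve which misses $J^+(K)\cap J^-(K)$ meets $K'$.
\end{lem}
\begin{proof}
Otherwise the closed sets $J^+(K)$ and $J^-(K)$ partition the curve. By connectedness one of them contains it, which is impossible.
\end{proof}

\begin{lem}\label{lem:small}
If $m\geq 2$, every neighborhood of a point $p\in M$ contains an admissible region around $p$.
\end{lem}
\begin{proof}
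We may assume that the neighborhood $O$ is open and relatively compact. Let $r\in\partial O$.
An inextendible timelike curve through $r$ passes through $p$ at most once. Since $m\geq 2$, a $C^1$-small deformation near $p$
makes it miss $\{p\}=J^+(p)\cap J^-(p)$. By Lemma \ref{lem:connected} it then meets the open set $\{p\}'$,
and hence it does so in a point $s\neq r$. Thus $r\in I^+(s)\cup I^-(s)$.
By compactness of $\partial O$, there is a finite set $C\subseteq\{p\}'$ with $\partial O\subseteq J(C)$.
\sk

The set $Q:=O\cap C'$ contains $p$, and it is open and closed in $C'$ because $C'$ misses $\partial O$.
A causal curve segment between a point of $Q$ and a point of $C'$ stays in $C'$, so by connectedness it stays in $Q$.
This shows that $Q$ is causally convex. Since $D_M(Q)\subseteq C'$ by \eqref{eqn:complement}, it also shows that $D_M(Q)=Q$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:separation} in the time-slice setting]
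If $m=1$, the inextendible causal curves are the components of $M$. The admissible regions are then the non-empty unions
of components, and we take $O_p:=M\setminus U$.
\sk

Let $m\geq 2$ and let $K:=\cl(V)$, a compact subset of $U$. Since $p\notin U=D_M(U)$, some inextendible causal curve through $p$
misses $U$. By causal convexity $U$ contains $J^+(K)\cap J^-(K)$, so the curve meets $K'$ by Lemma \ref{lem:connected}.
Hence $p$ lies in the open set $J(K')$, which is disjoint from $D_M(K)\supseteq D_M(V)$ by \eqref{eqn:complement}.
Lemma \ref{lem:small} provides an admissible region $O_p$ with $p\in O_p\subseteq J(K')$.
\end{proof}

\end{document}
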